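\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,latexsym}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cox}{\mathrm{Cox}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Largest and oldest families of a splitting tree with neutral Poissonian mutations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a supercritical splitting tree with Malthusian parameter $\alpha$, whose individuals mutate at rate $\theta$, every mutation producing a new type. Champagnat and Lambert proved that when $\alpha\le\theta$, the rescaled sizes of the largest families and the rescaled ages of the oldest ones converge in distribution to explicit Cox processes. They treat four cases (large or old families, $\alpha<\theta$ or $\alpha=\theta$), each with its own second moment estimates.

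We deduce the four limits from one inequality. The generating functional of the families solves a Riccati equation, and the function $1/(1+\text{mean})$ solves almost the same equation. The difference is controlled by the Mecke formula and the Cauchy--Schwarz inequality. As a result, only expectations have to be computed, and we compute them by dominated convergence.
\end{abstract}

\section{Introduction and motivation}

A \emph{splitting tree} \cite{GK,L10} describes a population whose members live for i.i.d.\ times of arbitrary law and, while alive, produce children one by one at a constant rate. We assume that it is supercritical, with Malthusian parameter $\alpha>0$. Each individual also mutates at rate $\theta$. A mutation gives its carrier a type never seen before and has no effect on reproduction, and a child is born with the current type of her mother.

A \emph{family} at time $t$ is the nonempty set of living individuals sharing a given type. Its \emph{size} is its cardinality, and its \emph{age} is the time since the type appeared. We are concerned with the largest and the oldest families as $t\to\infty$.

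For mutations occurring at birth, Jagers and Nerman \cite{JN} and Ta\"ib \cite{Taib} obtained mixed Poisson limits for the extreme ages by means of random characteristics. For the present model, Champagnat and Lambert computed the expected frequency spectrum in \cite{CL1}. In \cite{CL2} they proved that extreme sizes and extreme ages have Cox limits when $\alpha\le\theta$; see also the survey \cite{CLR}. Their proof, the only one we know of, cuts the genealogy at a height adapted to each case and shows that a subtree rarely contains two extreme families. This rests on a bound for a second factorial moment, proved by examining the relative positions of two mutations \cite[Lemma 4.1 and Appendix]{CL2}, and then estimated anew in each of the four cases.

Our purpose is to give a simpler proof of these theorems. We show that, when $\alpha\le\theta$, the families that exceed \emph{any} thresholds of age and size are asymptotically a Cox process as soon as their expected number is bounded (Theorem~\ref{thm:transfer}). The proof compares two differential equations. It requires no cutting height, no second moment of the number of families, and no distinction between cases.

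Several ingredients come from earlier work. The limit theorems, and the derivation of their constants from the expected frequency spectrum, are due to \cite{CL2}. Formulae \eqref{eq:Z} and \eqref{eq:tail} below are from \cite{CL1}, where a Riccati equation is also used, for a joint generating function of the population size and the ancestral family size. Expected spectra are obtained by summing over mutations in \cite{CH,DL}, and the link with time-inhomogeneous pure-birth trees is developed in \cite{DL}. We reprove the formulae we need, so that the only result on splitting trees that we quote is Lambert's description of their genealogy \cite{L10}. What we believe to be new is the argument of Section~\ref{sec:law}.

Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:mean} computes the limits of expectations, and Section~\ref{sec:law} turns them into limits in distribution. Statements of \cite{CL2} are numbered as in its arXiv version.

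\section{Model, preliminary formulae and statement of the results}
\label{sec:model}

\subsection{Model}

The population starts from one individual born at time $0$. Let $b$ be the birth rate, $V\in(0,\infty]$ a typical lifetime, $\Lambda(dr):=b\,\PP(V\in dr)$, and
$$
\psi(x):=x-\int_{(0,\infty]}(1-e^{-rx})\,\Lambda(dr),\qquad x>0.
$$
We assume $\int r\,\Lambda(dr)>1$. The convex function $\psi$ then has a unique positive root $\alpha$, and $\kappa:=\psi'(\alpha)>0$. The \emph{scale function} $W$ is the continuous function on $[0,\infty)$ whose Laplace transform is $1/\psi$ on $(\alpha,\infty)$.

Put $q(y):=\int_{(y,\infty)}e^{-\alpha r}\Lambda(dr)$. This function has integral $1-\kappa<1$, and $\psi(\alpha+x)=x\,(1-\int_0^\infty e^{-xy}q(y)\,dy)$. Expanding $1/\psi(\alpha+x)$ in a geometric series gives the classical formula $e^{-\alpha s}W(s)=1+\int_0^s\sum_{j\ge1}q^{*j}(y)\,dy$. Hence $W$ is locally absolutely continuous, $W(0)=1$, and
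\begin{equation}
\label{eq:W}
e^{-\alpha s}W(s)\ \text{ is nondecreasing and tends to }1/\kappa\text{ as }s\to\infty .
\end{equation}
We set $\beta:=W'/W$. All differential equations below hold almost everywhere, for locally absolutely continuous functions.

Let $N_t$ be the number of individuals alive at time $t$. We write $\PP_t$ for the probability conditional on $\{N_t>0\}$, and $\PP^\star$ for the probability conditional on survival. Since the events $\{N_t>0\}$ decrease to the survival event, which has positive probability, $\PP_t\to\PP^\star$ in total variation.

We use the following theorem of Lambert \cite[Section 5]{L10}. \emph{Under $\PP_t$, the living individuals can be labelled $0,\dots,N_t-1$ so that the time elapsed since the lineages of $i<j$ separated is $\max(H_{i+1},\dots,H_j)$. Here $(H_1,\dots,H_{N_t-1})$ is distributed as an i.i.d.\ sequence with $\PP(H>s)=1/W(s)$, killed at its first term larger than $t$.}

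The ancestral lineages of the living individuals form a tree. A point of this tree at time $t-s$ is said to have \emph{depth} $s$. Given the tree, the mutations on it form a Poisson process $\mathcal N$ of rate $\theta$ per unit length, and they determine the families. We also regard $\PP_t$ as the law of this marked tree. Two properties follow from Lambert's theorem.
\begin{itemize}
\item[(B)] For $0\le s\le t$, the number $K_s$ of lineages at depth $s$ is geometric on $\{1,2,\dots\}$ with mean $W(t)/W(s)$. Given the marked tree between the root and depth $s$, the $K_s$ marked subtrees stemming from these lineages are independent with law $\PP_s$.
\item[(F)] With probability $W(s)/W(t)$ there is no split at depth greater than $s$. Given that the first split from the root has depth $s$, the two marked subtrees that it creates are independent with law $\PP_s$.
\end{itemize}
For (B), cut the i.i.d.\ sequence at its terms larger than $s$. These terms are independent of the runs between them, the runs are independent copies of the sequence killed above $s$, and $\PP(H>t\mid H>s)=W(s)/W(t)$. For (F), the first probability is $\PP_t(K_s=1)$, and the law $W(t)^{-1}\prod_i\PP(H\in dh_i)$ of the killed sequence factorizes at its largest term.

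\subsection{Expected frequency spectrum}

Let $Z_0$ be the number of living individuals carrying the ancestral type. Let $\xi$ be the point measure on $\mathcal X:=(0,\infty)\times\{1,2,\dots\}$ with an atom at (age, size) for each of the other families, and let $\mu_t:=\EE_t\,\xi$ be its mean measure. Functions on $\mathcal X$ are extended by $f(s,0):=0$.

We will use the backward equation twice. Let $\Phi$ be a bounded functional of the marked tree and $u(t):=\EE_t\Phi$. Look at the first event met from the root, and suppose the following. If there is no event, $\Phi=u(0)$. If it is a split, $\Phi$ is the product of its values on the two subtrees. If it is a mutation at depth $s$, the conditional mean of $\Phi$ is a number $w(s)$ that does not depend on $t$. Then (B) and (F) give
$$
e^{\theta t}W(t)\,u(t)=u(0)+\int_0^te^{\theta s}\big(W'(s)\,u(s)^2+\theta\,W(s)\,w(s)\big)\,ds,
$$
and therefore
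\begin{equation}
\label{eq:back}
u'=\beta\,(u^2-u)+\theta\,(w-u).
\end{equation}

Take first $\Phi=z^{Z_0}$ with $0\le z<1$, so that $u(0)=z$ and $w=1$. The function $y:=1/(1-u)$ satisfies $y'=\beta+(\theta-\beta)y$. Hence $e^{-\theta t}W(t)y(t)=W_\theta(t)+z/(1-z)$, where
\begin{equation}
\label{eq:Wtheta}
W_\theta(t):=1+\int_0^te^{-\theta s}W'(s)\,ds=e^{-\theta t}W(t)+\theta\int_0^te^{-\theta s}W(s)\,ds .
\end{equation}
Since $(1-u(t))/(1-z)=\sum_{n\ge1}\PP_t(Z_0\ge n)z^{n-1}$, we get
\begin{equation}
\label{eq:Z}
\PP_t(Z_0\ge n)=\frac{e^{-\theta t}W(t)}{W_\theta(t)}\Big(1-\frac1{W_\theta(t)}\Big)^{n-1},\qquad n\ge1 .
\end{equation}

Next, the Mecke formula \cite[Thm.~4.1]{LP}, applied conditionally on the tree, states that for $F\ge0$
\begin{equation}
\label{eq:mecke}
\EE_t\sum_{x\in\mathcal N}F(x,\mathcal N)=\theta\,\EE_t\int F(x,\mathcal N+\delta_x)\,dx ,
\end{equation}
where $dx$ is the length measure of the tree. A mutation added at a point $x$ of depth $s$ has age $s$, and its number of living carriers is the value of $Z_0$ on the subtree stemming from $x$. By (B), for $f\ge0$,
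\begin{equation}
\label{eq:mean}
\mu_t(f)=\theta\int_0^t\frac{W(t)}{W(s)}\,\EE_s f(s,Z_0)\,ds .
\end{equation}
In particular, for Borel sets $I\subset(0,t]$ and integers $n\ge1$,
\begin{equation}
\label{eq:tail}
\mu_t\big(I\times[n,\infty)\big)=W(t)\int_I\frac{\theta e^{-\theta s}}{W_\theta(s)}\Big(1-\frac1{W_\theta(s)}\Big)^{n-1}ds .
\end{equation}

\subsection{Statement of results}

Let $M_t(x,s)$ be the number of families at time $t$ with size at least $x$ and age greater than $s$, the ancestral family (of age $t$) included. Put $L_t(x):=M_t(x,0)$ and $O_t(s):=M_t(1,s)$. The sizes of the families are denoted by $X_t^{(1)}\ge X_t^{(2)}\ge\cdots$ and their ages by $A_t^{(1)}\ge A_t^{(2)}\ge\cdots$.

The measures on $\RR$ that are finite on every half-line $[c,\infty)$ are given the \emph{semi-vague} topology. It is generated by the integrals of the bounded continuous functions that vanish on some half-line $(-\infty,c]$. The symbol $\Rightarrow$ means convergence in $\PP^\star$-distribution for this topology. We write $\Cox(\nu)$ for the mixed Poisson measure with intensity $\mathcal E\nu$, where $\mathcal E$ is exponential with mean $1$.

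For counts $Y_t(c)$ and numbers $\tau_t(c)$, we also consider the following assertion. For all $c_1>\dots>c_\ell$ and all integers $k_1,\dots,k_\ell\ge0$ with sum $k$, as $t\to\infty$,
\begin{equation}
\label{eq:G}
\PP_t\big(Y_t(c_i)-Y_t(c_{i-1})=k_i,\ 1\le i\le\ell\big)\sim\binom{k}{k_1,\dots,k_\ell}\frac{\prod_{i=1}^\ell\big(\tau_t(c_i)-\tau_t(c_{i-1})\big)^{k_i}}{\big(1+\tau_t(c_\ell)\big)^{k+1}},
\end{equation}
where $Y_t(c_0)=\tau_t(c_0):=0$. The case $\ell=1$, $k_1=0$ gives the asymptotic law of the largest size or of the largest age.

\subsubsection{Supercritical clonal families}

When $\alpha>\theta$, the result of \cite{CL2} concerns expectations only. We recover it in Proposition~\ref{prop:super}.

\subsubsection{Subcritical clonal families}

When $\alpha<\theta$, set $\gamma:=\theta-\alpha$, $\varphi:=1-\psi(\theta)/\theta\in(0,1)$, and
$$
D:=\frac{\alpha\,\psi(\theta)^2}{\kappa\gamma\theta^2\varphi},\qquad
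A(\theta):=\frac{\psi(\theta)}{\kappa\gamma}\,\Gamma\Big(\frac\theta\gamma\Big)\Big(\frac{|\log\varphi|}{\alpha D}\Big)^{\theta/\gamma}.
$$

\begin{thm}
\label{thm:sub}
Assume $\alpha<\theta$.
\begin{itemize}
\item[\rm(i)] Let
$$
x_t(c):=\frac{\alpha t-(\theta/\gamma)\log t}{|\log\varphi|}+c,\qquad\tau_t(c):=A(\theta)\,\varphi^{\lceil x_t(c)\rceil-x_t(0)-1}.
$$
Then \eqref{eq:G} holds for $Y_t(c)=L_t(x_t(c))$, provided that $c_i\ge c_{i+1}+1$ for all $i<\ell$. Along any sequence $t\to\infty$ on which $x_t(0)-\lfloor x_t(0)\rfloor$ tends to a limit $v$,
$$
\sum_j\delta_{X_t^{(j)}-\lfloor x_t(0)\rfloor}\Rightarrow\Cox\Big(A(\theta)(1-\varphi)\sum_{c\in\ZZ}\varphi^{c-v-1}\delta_c\Big).
$$
\item[\rm(ii)] Relation \eqref{eq:G} holds for $Y_t(a)=O_t(\alpha t/\theta+a)$ and $\tau_t(a)=\frac{\psi(\theta)}{\theta\kappa}e^{-\theta a}$, and
$$
\sum_j\delta_{A_t^{(j)}-\alpha t/\theta}\Rightarrow\Cox\Big(\frac{\psi(\theta)}{\kappa}\,e^{-\theta a}\,da\Big).
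$$
\end{itemize}
\end{thm}

This contains Theorems 4.2, 4.3 and 4.5 and Corollary 4.4 of \cite{CL2}, with the same constant $A(\theta)$.

\subsubsection{Critical clonal families}

When $\alpha=\theta$, set $B:=1-\alpha\psi''(\alpha)/(2\kappa)$.

\begin{thm}
\label{thm:crit}
Assume $\alpha=\theta$.
\begin{itemize}
\item[\rm(i)] Let
$$
x_t(c):=\frac{\alpha^2}{4\kappa}\Big(t-\frac{\log t}{2\alpha}+c\Big)^2,\qquad\tau_t(c)=\tau(c):=\sqrt{\frac{2\pi}{\alpha}}\,e^{B-\kappa/2}\,e^{-\alpha c}.
$$
Then \eqref{eq:G} holds for $Y_t(c)=L_t(x_t(c))$, and
$$
\sum_j\delta_{\frac2\alpha\sqrt{\kappa X_t^{(j)}}-t+\frac{\log t}{2\alpha}}\Rightarrow\Cox\big(\sqrt{2\pi\alpha}\,e^{B-\kappa/2}\,e^{-\alpha c}\,dc\big).
$$
\item[\rm(ii)] Relation \eqref{eq:G} holds for $Y_t(a)=O_t(t-\alpha^{-1}\log t+a)$ and $\tau_t(a)=e^{-\alpha a}/\alpha$, and
$$
\sum_j\delta_{A_t^{(j)}-t+\frac{\log t}{\alpha}}\Rightarrow\Cox\big(e^{-\alpha a}\,da\big).
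$$
\end{itemize}
\end{thm}

These are Theorems 5.1 and 5.3 of \cite{CL2}. There, $B$ is defined as $1-\alpha\int_0^\infty(1-\kappa e^{-\alpha s}W(s))\,ds$, which has the same value by the proof of Lemma~\ref{lem:scale}.

Two statements of \cite{CL2} need amending. First, the atoms of the point process in its Theorem 5.1 must be multiplied by $2\sqrt\kappa/\alpha$, as we have done, to agree with the finite-dimensional limits of that same theorem. Second, its Proposition 3.6 asserts that the oldest families have tight sizes when $\alpha=\theta$. Their sizes are in fact of order $t$, by Proposition~\ref{prop:crit}(ii).

\section{Asymptotics of the expected numbers of large and old families}
\label{sec:mean}

The letter $C$ denotes positive constants that do not depend on $t$ or on the variable of integration.

\subsection{Preliminary results on the clonal scale function}

\begin{lem}
\label{lem:scale}
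As $s\to\infty$, the following hold.
\begin{itemize}
\item[\rm(i)] If $\alpha>\theta$, then $W_\theta(s)\sim e^{(\alpha-\theta)s}/\lambda$, where $\lambda:=\kappa(\alpha-\theta)/\alpha$.
\item[\rm(ii)] If $\alpha<\theta$, then $W_\theta(s)\uparrow\theta/\psi(\theta)$ and $1-1/W_\theta(s)=\varphi\,(1-\rho(s))$, where $\rho$ is positive and continuous on $[0,\infty)$ and $\rho(s)\sim De^{-\gamma s}$.
\item[\rm(iii)] If $\alpha=\theta$, then $\kappa W_\alpha(s)=\alpha s+B+o(1)$.
\end{itemize}
\end{lem}

\paragraph{Proof.}
Point (i) is immediate from \eqref{eq:W} and \eqref{eq:Wtheta}. For (ii), $W_\theta$ is strictly increasing, and the same two relations give
$$
\frac{\theta}{\psi(\theta)}-W_\theta(s)=\theta\int_s^\infty e^{-\theta y}W(y)\,dy-e^{-\theta s}W(s)\sim\frac{\alpha}{\kappa\gamma}\,e^{-\gamma s}.
$$
It remains to note that $\varphi\rho=1/W_\theta-\psi(\theta)/\theta$. For (iii), the function $1-\kappa e^{-\alpha s}W(s)$ is nonnegative by \eqref{eq:W}. By monotone convergence, its integral is
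$$
\lim_{x\downarrow0}\Big(\frac1x-\frac{\kappa}{\psi(\alpha+x)}\Big)=\frac{\psi''(\alpha)}{2\kappa},
$$
and (iii) follows from \eqref{eq:Wtheta}.\hfill$\Box$
\bigskip

In particular, by \eqref{eq:Z},
\begin{equation}
\label{eq:anc}
\PP_t(Z_0\ge1)=\frac{e^{-\theta t}W(t)}{W_\theta(t)}\longrightarrow0\qquad\text{if }\alpha\le\theta .
\end{equation}
In this case the ancestral family contributes $o(1)$ to every expectation below, and we only have to estimate \eqref{eq:tail}.

\subsection{The case of supercritical families ($\alpha>\theta$)}

The next result is not used in the rest of the paper.

\begin{prop}
\label{prop:super}
Assume $\alpha>\theta\ge0$, and let $0\le a_0<a_1\le\infty$ and $c\ge0$. The $\PP_t$-expected number of families founded in the time interval $[a_0,a_1)$ and of size at least $ce^{(\alpha-\theta)t}$ tends to
$$
\frac{\alpha-\theta}{\alpha}\int_{[a_0,a_1)}\exp\big(\alpha y-c\lambda e^{(\alpha-\theta)y}\big)\,(\theta\,dy+\delta_0(dy)).
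$$
\end{prop}

\paragraph{Proof.}
Let $n:=\max(1,\lceil ce^{(\alpha-\theta)t}\rceil)$. By \eqref{eq:Z} and \eqref{eq:tail}, the expectation is the integral over $[a_0,a_1)$, against $\theta\,dy+\delta_0(dy)$, of
$$
\one_{\{y<t\}}\,\frac{W(t)e^{-\theta(t-y)}}{W_\theta(t-y)}\Big(1-\frac1{W_\theta(t-y)}\Big)^{n-1}.
$$
By Lemma~\ref{lem:scale}(i), this converges to the stated integrand, and for large $t$ it is at most $C\exp(\alpha y-cC^{-1}e^{(\alpha-\theta)y})$. Dominated convergence applies unless $c=0$, $a_1=\infty$ and $\theta>0$. In that case the limit is infinite by Fatou's lemma.\hfill$\Box$

\subsection{The case of subcritical families ($\alpha<\theta$)}

\begin{prop}
\label{prop:sub}
Assume $\alpha<\theta$, keep the notation of Theorem~\ref{thm:sub}(i), and let $h_t\to\infty$.
\begin{itemize}
\item[\rm(i)] We have $\EE_tL_t(x_t(c))\sim\tau_t(c)$. The families whose age differs from $\gamma^{-1}\log t$ by more than $h_t$ contribute $o(1)$ to this expectation.
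\item[\rm(ii)] With $s_t:=\alpha t/\theta+a$, we have $\EE_tO_t(s_t)\to\frac{\psi(\theta)}{\theta\kappa}e^{-\theta a}$ and $\EE_tM_t(h_t,s_t)\to0$.
\end{itemize}
\end{prop}

\paragraph{Proof.}
(i) Let $n:=\lceil x_t(c)\rceil\sim\alpha t/|\log\varphi|$. With the substitution $s=\gamma^{-1}\log n+y$, formula \eqref{eq:tail} for $I=(0,t]$ becomes
$$
W(t)\,\varphi^{n-1}\,n^{-\theta/\gamma}\int_\RR\one_{\{0<s\le t\}}\,\frac{\theta e^{-\theta y}}{W_\theta(s)}\,(1-\rho(s))^{n-1}\,dy .
$$
By Lemma~\ref{lem:scale}(ii), the integrand tends to $\psi(\theta)\exp(-\theta y-De^{-\gamma y})$. Since $\rho(s)\ge C^{-1}e^{-\gamma s}$ for all $s\ge0$, it is at most $\theta\exp(-\theta y-e^{-\gamma y}/(2C))$ when $n\ge2$. So the integral tends to $\psi(\theta)\,\Gamma(\theta/\gamma)\,D^{-\theta/\gamma}/\gamma$. As $\varphi^{x_t(0)}=e^{-\alpha t}t^{\theta/\gamma}$, the factor in front of it is equivalent to $\kappa^{-1}\varphi^{n-x_t(0)-1}(|\log\varphi|/\alpha)^{\theta/\gamma}$. This proves the first claim. The second follows from the domination, because $\log n-\log t$ is bounded.

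(ii) We have $t-s_t\to\infty$ and $W_\theta(s_t)\sim W_\theta(t)$. Since $W_\theta$ is monotone, \eqref{eq:tail} gives
\begin{equation}
\label{eq:old}
\mu_t\big((s_t,t]\times[1,\infty)\big)\sim\frac{W(t)\,e^{-\theta s_t}}{W_\theta(t)},
\end{equation}
which has the stated limit. Requiring a size of at least $h_t$ multiplies the integrand in \eqref{eq:tail} by at most $\varphi^{h_t-1}$, which tends to $0$.\hfill$\Box$

\subsection{The case of critical families ($\alpha=\theta$)}

\begin{prop}
\label{prop:crit}
Assume $\alpha=\theta$, keep the notation of Theorem~\ref{thm:crit}(i), and let $h_t\to\infty$.
\begin{itemize}
\item[\rm(i)] If $c_t\to c$, then $\EE_tL_t(x_t(c_t))\to\tau(c)$. The families whose age differs from $t/2$ by more than $h_t\sqrt t$ contribute $o(1)$ to this expectation.
\item[\rm(ii)] With $s_t:=t-\alpha^{-1}\log t+a$, we have $\EE_tO_t(s_t)\to e^{-\alpha a}/\alpha$, and $\EE_tM_t(xt,s_t)\to e^{-\alpha a-\kappa x/\alpha}/\alpha$ for every $x>0$.
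\end{itemize}
\end{prop}

\paragraph{Proof.}
(i) Let $n:=\lceil x_t(c_t)\rceil$. Define $r>0$ and, for $s>0$, $\sigma=\sigma(s)>0$ by
$$
n-1=\frac{\alpha^2r^2}{\kappa},\qquad1-\frac1{W_\alpha(s)}=\exp\Big(-\frac{\kappa}{\alpha\sigma}\Big).
$$
Then $2r=t-\frac{\log t}{2\alpha}+c+o(1)$. Since $-1/\log(1-1/w)=w-\frac12+o(1)$ as $w\to\infty$, Lemma~\ref{lem:scale}(iii) shows that $\alpha(\sigma-s)\to B-\kappa/2$ as $s\to\infty$. As $\sigma$ is increasing and positive, $\sigma-s$ is bounded on $(0,\infty)$. Now
$$
e^{-\alpha s}\Big(1-\frac1{W_\alpha(s)}\Big)^{n-1}=e^{-\alpha(s+r^2/\sigma)}=e^{-2\alpha r}\,e^{\alpha(\sigma-s)}\,e^{-\alpha(\sigma-r)^2/\sigma}.
$$
With the substitution $s=r+y\sqrt r$, formula \eqref{eq:tail} for $I=(0,t]$ becomes
$$
\frac{W(t)e^{-2\alpha r}}{\sqrt r}\int_\RR\one_{\{0<s\le t\}}\,\frac{\alpha r}{W_\alpha(s)}\,e^{\alpha(\sigma-s)}\,e^{-\alpha(\sigma-r)^2/\sigma}\,dy .
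$$
The factor in front tends to $\sqrt2\,e^{-\alpha c}/\kappa$, and the integrand tends to $\kappa e^{B-\kappa/2}e^{-\alpha y^2}$.

To dominate the integrand, take $t$ large and $0<s\le t$. Then $\sigma\le3r$ and $(\sigma-r)^2\ge ry^2/2-C$, so that $(\sigma-r)^2/\sigma\ge y^2/6-1$. Moreover, $r/W_\alpha(s)$ is bounded when $s\ge r/2$, and it is at most $r\le4y^2$ when $s<r/2$. The integrand is therefore at most $C(1+y^2)e^{-\alpha y^2/6}$. Both claims follow, since $\int e^{-\alpha y^2}dy=\sqrt{\pi/\alpha}$ and $r=t/2+O(\log t)$.

(ii) Again $t-s_t\to\infty$ and $W_\alpha(s_t)\sim W_\alpha(t)\sim\alpha t/\kappa$. So \eqref{eq:old} holds, and its right-hand side tends to $e^{-\alpha a}/\alpha$. Requiring a size of at least $xt$ multiplies the integrand in \eqref{eq:tail} by $(1-1/W_\alpha(s))^{\lceil xt\rceil-1}$, which tends to $e^{-\kappa x/\alpha}$ uniformly in $s\in(s_t,t]$.\hfill$\Box$

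\section{Large or old families: convergence in distribution}
\label{sec:law}

For a Borel set $S\subset\mathcal X$ we put $p_S(s):=\PP_s\big((s,Z_0)\in S\big)$, so that by \eqref{eq:mean}
\begin{equation}
\label{eq:muS}
\mu_t(S)=\theta\int_0^t\frac{W(t)}{W(s)}\,p_S(s)\,ds .
\end{equation}
We call $S$ an \emph{upper set} if $(s,k)\in S$ implies $(s,k+1)\in S$.

\subsection{A preliminary lemma}

The only dependence we have to control is that between a family and the families descending from it.

\begin{lem}
\label{lem:corr}
For every Borel set $S\subset\mathcal X$, every $t>0$ and every $n\ge1$,
$$
\EE_t\big[\xi(S)\,\one_{\{Z_0\ge n\}}\big]\le\sqrt{2\,\PP_t(Z_0\ge n)}\;\mu_t(S).
$$
\end{lem}

\paragraph{Proof.}
For a given depth $s$, let $T_1,\dots,T_{K_s}$ be the marked subtrees of (B), and let $Z^{(i)}$ be the number of living individuals outside $T_i$ that carry the ancestral type. Adding a mutation at the root of $T_i$ creates a type of age $s$ with $Z_0(T_i)$ living carriers, and changes $Z_0$ into $Z^{(i)}$. By \eqref{eq:mecke}, the left-hand side equals
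$$
\theta\int_0^t\EE_t\sum_{i=1}^{K_s}\one_{\{(s,Z_0(T_i))\in S\}}\,\one_{\{Z^{(i)}\ge n\}}\,ds .
$$
By (B), $T_i$ has law $\PP_s$ given the rest of the marked tree, which determines $Z^{(i)}$. We may therefore replace the first indicator by $p_S(s)$. Since $Z^{(i)}\le Z_0$, the expression is at most
$$
\theta\int_0^tp_S(s)\,\EE_t\big[K_s\one_{\{Z_0\ge n\}}\big]\,ds .
$$
As $K_s$ is geometric, $\EE_tK_s^2\le2\,(W(t)/W(s))^2$. The Cauchy--Schwarz inequality and \eqref{eq:muS} conclude the proof.\hfill$\Box$

\subsection{From expectations to generating functionals}

\begin{prop}
\label{prop:compare}
Let $S$ be an upper set, let $f$ be measurable with $0\le f\le\one_S$, and let $\Pi$ be the product of $1-f$ over the atoms of $\xi$. Then for all $t>0$,
$$
\Big|\EE_t\Pi-\frac1{1+\mu_t(f)}\Big|\le2\theta\,\mu_t(S)\int_0^t\sqrt{p_S(s)}\,ds .
$$
\end{prop}

\paragraph{Proof.}
Put $u(s):=\EE_s\Pi$, $\tilde u(s):=1/(1+\mu_s(f))$ and $\bar f(s):=\EE_sf(s,Z_0)$. If the first event is a mutation at depth $s$, the ancestral family of the subtree it founds becomes a mutant family of age $s$. So \eqref{eq:back} applies to $\Phi=\Pi$ with $w(s)=\EE_s[(1-f(s,Z_0))\Pi]$. On the other hand, \eqref{eq:mean} gives $\frac{d}{ds}\mu_s(f)=\beta\mu_s(f)+\theta\bar f$. Thus $u(0)=\tilde u(0)=1$ and
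$$
u'=\beta(u^2-u)-\theta\,\EE_s[f(s,Z_0)\Pi],\qquad
\tilde u'=\beta(\tilde u^2-\tilde u)-\theta\bar f\,\tilde u^2 .
$$
Subtracting, we obtain the linear equation $(u-\tilde u)'=\beta\,(u+\tilde u-1)(u-\tilde u)+\theta\varepsilon$, where
$$
\varepsilon(s):=\EE_s\big[f(s,Z_0)(1-\Pi)\big]-\bar f(s)\big(1-\tilde u(s)^2\big).
$$
Since $u+\tilde u-1\le1$, $\beta\ge0$ and $\exp\int_s^t\beta=W(t)/W(s)$, variation of constants gives
\begin{equation}
\label{eq:gronwall}
|u(t)-\tilde u(t)|\le\theta\int_0^t\frac{W(t)}{W(s)}\,|\varepsilon(s)|\,ds .
\end{equation}

The two terms whose difference is $\varepsilon(s)$ are nonnegative. Because $S$ is an upper set, the event $\{(s,Z_0)\in S\}$ is empty or of the form $\{Z_0\ge n\}$. As $1-\Pi\le\xi(S)$, Lemma~\ref{lem:corr} bounds the first term by $\sqrt{2p_S(s)}\,\mu_s(S)$. As $1-\tilde u(s)^2\le2\mu_s(f)$, the second is at most $2p_S(s)\,\mu_s(S)$. Hence $|\varepsilon(s)|\le2\sqrt{p_S(s)}\,\mu_s(S)$. Finally, \eqref{eq:muS} shows that $\mu_s(S)\,W(t)/W(s)\le\mu_t(S)$ for $s\le t$. Inserting these two bounds in \eqref{eq:gronwall} ends the proof.\hfill$\Box$

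\begin{thm}
\label{thm:transfer}
Assume $\alpha\le\theta$. Let $(S_t)$ be upper sets with $\limsup_{t\to\infty}\mu_t(S_t)<\infty$, and let $f_t$ be measurable with $0\le f_t\le\one_{S_t}$. Then, as $t\to\infty$,
$$
\EE_t\prod\big(1-f_t(\text{\rm age},\text{\rm size})\big)=\frac1{1+\mu_t(f_t)}+o(1),
$$
where the product runs over all families at time $t$. The same holds under $\PP^\star$.
\end{thm}

\paragraph{Proof.}
The ancestral family can be ignored by \eqref{eq:anc}, and $\PP_t\to\PP^\star$ in total variation. By Proposition~\ref{prop:compare}, it is therefore enough to show that $\int_0^t\sqrt{p_{S_t}(s)}\,ds\to0$. By \eqref{eq:W} and \eqref{eq:muS}, $\theta\int_0^te^{\alpha(t-s)}p_{S_t}(s)\,ds\le\mu_t(S_t)$. For $0<h<t$, we use the Cauchy--Schwarz inequality on $[0,t-h]$ and the bound $p_{S_t}(s)\le\PP_s(Z_0\ge1)$ on $[t-h,t]$ to get
$$
\int_0^t\sqrt{p_{S_t}(s)}\,ds\le\Big(\frac{\mu_t(S_t)\,e^{-\alpha h}}{\alpha\theta}\Big)^{1/2}+h\sup_{s\ge t-h}\sqrt{\PP_s(Z_0\ge1)} .
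$$
Let $t\to\infty$, using \eqref{eq:anc}, and then $h\to\infty$.\hfill$\Box$

\subsection{Proof of Theorems~\ref{thm:sub} and~\ref{thm:crit}}

The four cases are treated together.

\paragraph{Joint law of the counts.}
In each case, $Y_t(c)$ counts the families whose (age, size) lies in an upper set $S_t(c)$. For large $t$ these sets are nested: $S_t(c_0):=\emptyset\subset S_t(c_1)\subset\dots\subset S_t(c_\ell)$. By Propositions~\ref{prop:sub} and~\ref{prop:crit}, $\mu_t(S_t(c))=\tau_t(c)+o(1)$.

The numbers $\tau_t(c_i)-\tau_t(c_{i-1})$ stay in a compact subset of $(0,\infty)$. In Theorem~\ref{thm:sub}(i) this is ensured by the condition $c_i\ge c_{i+1}+1$, and in the other cases they do not depend on $t$. It is thus enough to prove \eqref{eq:G} along sequences of times on which they converge to limits $\lambda_i>0$.

For $z_1,\dots,z_\ell\in[0,1]$, apply Theorem~\ref{thm:transfer} with $S_t=S_t(c_\ell)$ and $f_t=1-z_i$ on $S_t(c_i)\setminus S_t(c_{i-1})$. We get
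$$
\EE_t\prod_{i=1}^\ell z_i^{\,Y_t(c_i)-Y_t(c_{i-1})}\longrightarrow\frac1{1+\sum_i\lambda_i-\sum_i\lambda_iz_i}.
$$
Convergence of probability generating functions implies convergence of their coefficients. The coefficient of $z_1^{k_1}\cdots z_\ell^{k_\ell}$ on the right is positive and equal to the limit of the right-hand side of \eqref{eq:G}. This proves \eqref{eq:G}.

\paragraph{Point processes.}
We use the following standard criterion \cite[Thm.~4.11]{K}. On a complete separable metric space, consider random measures that are finite on bounded sets, with the topology generated by the bounded continuous functions of bounded support. They converge in distribution if and only if their Laplace functionals converge to that of the limit on the nonnegative functions of this class. We apply it to $\RR$ with the complete metric $\min(|x-y|,1)+|x^--y^-|$, where $x^-:=\max(-x,0)$. This metric induces the usual topology, and its bounded sets are the sets bounded from below. The resulting topology on measures is the semi-vague one.

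Each of the four point processes has the form $\eta_t=\sum\delta_{y_t(\text{age},\text{size})}$, with $y_t$ nondecreasing in the size. Let $\nu_t$ be the image of $\mu_t$ under $y_t$, and let $\Cox(\nu)$ be the announced limit. Propositions~\ref{prop:sub} and~\ref{prop:crit} say that $\nu_t([c,\infty))\to\nu([c,\infty))<\infty$ for every $c$. (In Theorem~\ref{thm:sub}(i) all these measures are carried by $\ZZ$, and for $c\in\ZZ$ one notes that $\lfloor x_t(0)\rfloor+c$ is $\lceil x_t(c)\rceil$ or $\lceil x_t(c-1)\rceil$.) Hence $\nu_t$ converges weakly to $\nu$ on each half-line $[c,\infty)$.

Let $g\ge0$ be bounded and continuous, and vanish on $(-\infty,c]$. Theorem~\ref{thm:transfer}, with $S_t=\{y_t\ge c\}$ and $f_t=1-e^{-g\circ y_t}$, gives
$$
\EE^\star e^{-\eta_t(g)}\longrightarrow\frac1{1+\nu(1-e^{-g})}=\EE\exp\big(-\mathcal E\,\nu(1-e^{-g})\big).
$$
This is the Laplace functional of $\Cox(\nu)$, and the proof is complete.\hfill$\Box$
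\bigskip

The same argument gives the linear normalization of critical sizes announced in \cite[Section 2.3.3]{CL2}. Indeed, when $\alpha=\theta$ we have $x_t(0)+ct=x_t(2\kappa c/\alpha^2+o(1))$. By Proposition~\ref{prop:crit}(i), the point process of the $(X_t^{(j)}-x_t(0))/t$ thus converges to $\Cox(\nu)$ with $\nu([c,\infty))=\tau(2\kappa c/\alpha^2)$.

\end{document}
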